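\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[ON LOCAL DERIVATIONS OF BANACH ALGEBRAS]
{ON LOCAL DERIVATIONS OF SEMISIMPLE BANACH ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every local derivation and every 2-local derivation of a
semisimple complex Banach algebra is a derivation. No continuity is
assumed. We also show that the local automorphisms of the group algebras
of a compact metric group, isometric or not, are Jordan automorphisms.
\end{abstract}
\maketitle

The theory of local maps, begun by Kadison \cite{Kad} and Larson
\cite{Lar}, asks whether the derivations and the automorphisms of a Banach
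algebra can be recognized one point at a time. A linear map $\Delta$ on an
algebra $A$ is a \emph{local derivation} if for each $x\in A$ there is a
derivation $D_x$ of $A$ with $\Delta(x)=D_x(x)$. Continuous local
derivations were shown to be derivations on von Neumann algebras by Kadison
and on all $C^*$-algebras by Shulman \cite{Shu}. Johnson \cite{Joh} removed
the continuity assumption and allowed values in any Banach bimodule. Larson
and Sourour \cite{LaSo} treated the algebra of all operators on a Banach
space. For algebras with many idempotents see \cite{Bre}, and for bounded
maps on group algebras see \cite{ABEV, Sam}.

\v Semrl \cite{Sem1} proposed to trade linearity for a second point. He
called an arbitrary map $\Delta:A\to A$ a \emph{2-local derivation} if it
agrees with some derivation on each two-element subset of $A$, and he
proved that on the algebra of all operators on a separable infinite
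dimensional Hilbert space such maps are derivations. Ayupov and
Kudaybergenov \cite{AyKu} obtained this for all von Neumann algebras.
Certain semisimple Banach algebras with minimal left ideals are covered by
\cite{HLAH}, and weak versions of both notions have been studied on
$C^*$-algebras in \cite{BPR, CaPe}. The parallel problem for automorphisms
was brought into harmonic analysis by Moln\'ar and Zalar \cite{MoZa}, who
considered local isometric automorphisms of the algebras $L^p(G)$ of a
compact group. Their work was continued in \cite{AEGV}.

The results on derivations listed above depend on special features of the
algebra, such as projections, rank-one operators, or a functional calculus
which produces many zero products. A general semisimple Banach algebra has
none of these. Our main result is that semisimplicity is all one needs.
Algebras are complex throughout, and $\Der(A)$ is the space of all linear
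derivations of $A$.

\begin{theorem}
Let $A$ be a semisimple Banach algebra. Then every local derivation and
every 2-local derivation of $A$ is a derivation. More generally, a map
$\Delta:A\to A$ is a derivation in each of the following cases.
\begin{itemize}
\item[(i)] $\Delta(0)=0$ and
\[
\Delta(x)-\Delta(y)\in\overline{\{D(x-y)\,:\,D\in\Der(A)\}}
\qquad(x,y\in A).
\]
\item[(ii)] $A$ is unital, $\Delta$ is linear, $\Delta(1)=0$ and
\[
\Delta(xy)\in\overline{xA+Ay}\qquad(x,y\in A).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Local and 2-local derivations clearly satisfy (i). So do the approximately
local derivations of \cite{Sam} and, by the Hahn--Banach theorem, the
weak-local and weak-2-local derivations of \cite{BPR, CaPe}. In particular,
$\Der(A)$ is both algebraically and topologically reflexive. We know of no
published proof of the 2-local statement even for general $C^*$-algebras.
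The form of condition (i) is modelled on the Kowalski--S\l odkowski theorem
\cite{KoSl}, while (ii) extends to all unital semisimple Banach algebras
Shulman's characterization \cite{Shu} of the derivations of a $C^*$-algebra
in terms of one-sided ideals.

The Theorem applies to $L^1(G)$ and $M(G)$ for every locally compact group
$G$. Combined with Losert's theorem \cite{Los}, it shows that the local and
the 2-local derivations of $L^1(G)$ are exactly the maps
$f\mapsto\mu*f-f*\mu$ with $\mu\in M(G)$.
\end{remark}

For automorphisms the literal analogue of the Theorem is false, since every
matrix is similar to its transpose. As a complement we prove, by a separate
and more elementary argument, that for the algebras of \cite{MoZa}
transposition is the only obstacle, even when the isometry assumption is
dropped. A result of the same kind for standard operator algebras is due to
\v Semrl \cite{Sem2}.

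\begin{proposition}
Let $G$ be a compact metric group and let $A$ be one of the convolution
algebras $L^p(G)$ $(1\leq p\leq\infty)$, $C(G)$, $M(G)$. Then every local
automorphism of $A$ is a Jordan automorphism. All local automorphisms of
$A$ are automorphisms if and only if $G$ is commutative.
\end{proposition}

The proof of the Theorem uses a substitute for a projection. This is an
element $s$ which is singular enough for $sA+As$ not to be dense, and yet
large enough for $s+usv$ to be invertible for some invertible $u,v$.
Lemmas \ref{L:cone} and \ref{L:half} find such elements on the boundary of
the group of invertible elements. The first is an argument of
Bishop--Phelps type, and the second borrows the method of successive small
steps from the theory of flow-invariant sets \cite{Brz}. Lemmas
\ref{L:pex} and \ref{L:main} then show that a single such element forces
additivity and the Leibniz rule modulo an ideal.

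In these four lemmas $A$ is an arbitrary unital Banach algebra, $\Omega$ is
its group of invertible elements and $\Sigma=A\setminus\Omega$. We note
that any nonempty open subset of $A$ generates $A$ as an additive group. In
particular, every element is a finite sum of invertible ones. We call
$w\in A$ \emph{tangent} at a point $s\in\Sigma$ if
\[
\dist(s+tw,\Sigma)=o(t)\qquad(t\to0+).
\]

\begin{lemma}\label{L:cone}
Every neighbourhood of a point $s_0\in\partial\Omega$ contains a point
$s\in\partial\Omega$ at which the tangent vectors are not dense in $A$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and pick $a\in\Omega$ with $\|a-s_0\|<\varepsilon$. We
apply Ekeland's variational principle \cite{Eke} to the continuous
nonnegative function $z\mapsto\|a-z\|$ on the complete metric space
$\Sigma$. It gives $s\in\Sigma$ such that $\|a-s\|\leq\|a-s_0\|$ and
\begin{equation}\label{E:eke}
\|a-z\|\geq\|a-s\|-\tfrac12\|z-s\|\qquad(z\in\Sigma).
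\end{equation}
Thus $\|s-s_0\|<2\varepsilon$, and $\rho=\|a-s\|$ is positive. Suppose that
a vector $w$ with $\|w-(a-s)\|<\rho/4$ is tangent at $s$. Then there are
points $z_t=s+tw+o(t)$ in $\Sigma$, and they satisfy
\[
\|a-z_t\|\leq\rho-\tfrac34t\rho+o(t),\qquad
\|z_t-s\|\leq\tfrac54t\rho+o(t).
\]
For small $t$ this contradicts \eqref{E:eke}, because $\frac34>\frac58$.
So the tangent vectors at $s$ miss an open ball. At an interior point of
$\Sigma$ every vector is tangent, whence $s\in\partial\Omega$.
\end{proof}

An element of $A$ is called \emph{full} if it lies in no proper two-sided
ideal. The full elements form an open set. Indeed, if $\sum_ja_jzb_j=1$,
then $\sum_ja_jz'b_j$ is invertible for all $z'$ near $z$.

\begin{lemma}\label{L:half}
Let $s_0\in\partial\Omega$ be full. Then every neighbourhood of $s_0$
contains an element $s$ with the following two properties.
\begin{itemize}
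\item[(a)] There are $u,v\in\Omega$ such that $s+usv\in\Omega$.
\item[(b)] The subspace $sA+As$ is not dense in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be an open ball around $s_0$ which lies in the given neighbourhood
and consists of full elements. We first show that some point of
$B\cap\partial\Omega$ has property (a). Assume the contrary, so that
\begin{equation}\label{E:contra}
y+uyv\in\Sigma\qquad(y\in B\cap\partial\Omega,\ u,v\in\Omega).
\end{equation}
Fix $s\in B\cap\Sigma$. Let $\mathcal W$ be the set of all $w\in A$ for
which there are points $z_t=s+tw+O(t^2)$ in $\Sigma$ as $t\to0+$.
Obviously, $0\in\mathcal W$.

Let $w\in\mathcal W$, with corresponding points $z_t$, and let
$u,v\in\Omega$. For small $t$ the segment
\[
\{z_t+\tau uz_tv\,:\,0\leq\tau\leq t\}
\]
lies in $B$. If its endpoint $z_t+tuz_tv$ belongs to $\Sigma$, call this
endpoint $z_t'$. Otherwise the segment contains a point
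$y=z_t+\tau uz_tv$ of $\partial\Omega$ with $\tau<t$, and we put
$z_t'=y+(t-\tau)uyv$, which belongs to $\Sigma$ by \eqref{E:contra}. Since
$z_t$ and $y$ are within $O(t)$ of $s$, in both cases we have
\[
z_t'=z_t+t\,usv+O(t^2).
\]
Hence $w+usv\in\mathcal W$. By induction, $\mathcal W$ contains all finite
sums $\sum_ju_jsv_j$ with $u_j,v_j\in\Omega$. These sums exhaust the ideal
generated by $s$, which is $A$. So every vector is tangent at every point
of $B\cap\Sigma$, contrary to Lemma \ref{L:cone}.

We thus have a point of $B\cap\partial\Omega$ with property (a). This
property persists in a neighbourhood of that point. By Lemma \ref{L:cone}
there is therefore an $s\in B\cap\partial\Omega$ which has property (a) and
at which the tangent vectors are not dense. For $b,c\in A$ and small $t$
the element $(1+tb)s(1+tc)$ is not invertible, so $bs+sc$ is tangent at
$s$. This proves (b).
\end{proof}

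Observe that (a) implies
\begin{equation}\label{E:comax}
sA+usA=A,\qquad As+Asv=A.
\end{equation}
These equalities make a Chinese remainder argument possible.

\begin{lemma}\label{L:pex}
Let $s\in A$ and $u\in\Omega$ satisfy $sA+usA=A$, and let $Y$ be a unital
left $A$-module. Let $F:A\times Y\to\mathbb C$ be a function which is
additive in its first variable and satisfies $F(a,0)=0$ $(a\in A)$. Suppose
that
\[
F(w,y)=F(w,y')\quad\text{whenever }w\in\Omega\text{ and }w(y-y')\in sY.
\]
Then $F$ is additive in its second variable, and
\[
F(a,y)=F(1,ay)\qquad(a\in A,\ y\in Y).
\]
\end{lemma}

\begin{proof}
For $w\in\Omega$ put $f_w(y)=F(w,w^{-1}y)$. By hypothesis, $f_w$ is
constant on the cosets of $sY$, and $f_w(0)=0$. Let $P$ be the set of all
pairs $(w_1,w_2)\in\Omega\times\Omega$ such that
\[
w_1+w_2\in\Omega,\qquad w_1^{-1}sA+w_2^{-1}sA=A.
\]
A right ideal equals $A$ as soon as it contains an invertible element, so
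$P$ is open. It contains $(1,\varepsilon u^{-1})$ for small
$\varepsilon>0$.

Let $(w_1,w_2)\in P$ and $y_1,y_2\in Y$. As $Y=w_1^{-1}sY+w_2^{-1}sY$, we
can write
\[
w_1^{-1}y_1-w_2^{-1}y_2=w_1^{-1}sy'-w_2^{-1}sy''
\]
with $y',y''\in Y$. The element
$y=w_1^{-1}(y_1-sy')=w_2^{-1}(y_2-sy'')$ satisfies $w_1y\equiv y_1$ and
$w_2y\equiv y_2$ modulo $sY$. Hence the equality
$F(w_1+w_2,y)=F(w_1,y)+F(w_2,y)$ becomes
\[
f_{w_1+w_2}(y_1+y_2)=f_{w_1}(y_1)+f_{w_2}(y_2).
\]
Setting $y_2=0$, and then $y_1=0$, we see that the three functions here
coincide, and so they are additive.

Keeping $w_2=\varepsilon u^{-1}$ fixed, we conclude that $f_1$ is additive
and that $f_w=f_1$ for every $w$ in a neighbourhood of $1$. For such $w$ we
have $F(w,y)=f_1(wy)$. Both sides are additive in $w$, so the equality
holds for all $w\in A$, and both assertions follow.
\end{proof}

Applied to the opposite algebra, Lemma \ref{L:pex} gives the corresponding
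statement for right modules under the assumption $As+Asv=A$.

Let $\mathcal D$ denote the set of all maps $\Delta:A\to A$ such that
\begin{equation}\label{E:class}
\Delta(x+1)=\Delta(x),\qquad
\Delta(x+rl)-\Delta(x)\in\overline{rA+Al}
\end{equation}
for all $x,r,l\in A$. We use the difference operators
$(\nabla_z\Delta)(x)=\Delta(x+z)-\Delta(x)$. They commute with each other,
and
\begin{equation}\label{E:nabla}
\nabla_{z+z'}=\nabla_z+\nabla_{z'}+\nabla_z\nabla_{z'}.
\end{equation}
The set $\mathcal D$ is a linear space which contains the constant maps and
is invariant under every $\nabla_z$.

\begin{lemma}\label{L:main}
Let $s\in A$ and $u,v\in\Omega$ satisfy $s+usv\in\Omega$, and let $\omega$
be a bounded linear functional on $A$ which vanishes on $sA+As$. Consider
the two-sided ideal
\[
J=\{x\in A\,:\,\omega(axb)=0\ \ (a,b\in A)\}.
\]
If $\Delta\in\mathcal D$ and $\Delta(0)=0$, then for all $x,y\in A$ we have
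\[
\Delta(x+y)-\Delta(x)-\Delta(y)\in J,\qquad
\Delta(xy)-\Delta(x)y-x\Delta(y)\in J.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} For $d\in\Omega$ let $L_d$ be the left ideal $Asd^{-1}$. Let
$w\in\Omega$ and $z\in w^{-1}sL_d$. By \eqref{E:class}, every value of
$\nabla_z\Delta$ lies in the closure of $w^{-1}sA+Asd^{-1}$. Therefore
\[
\omega\bigl(w\,\nabla_z\Delta(x)\,d\bigr)=0\qquad(x\in A).
\]
It follows that, for fixed $x\in A$ and $d\in\Omega$, the function
\[
F(a,l)=\omega\bigl(a\,\nabla_l\Delta(x)\,d\bigr)\qquad(a\in A,\ l\in L_d)
\]
satisfies the assumptions of Lemma \ref{L:pex} with $Y=L_d$. Indeed, if
$w(l-l')\in sL_d$, then
\[
F(w,l)-F(w,l')=\omega\bigl(w\,\nabla_{l-l'}\Delta(x+l')\,d\bigr)=0.
\]
Hence $F$ is additive in $l$ and $F(a,bl)=F(ab,l)$. In other words, for all
$a,b,x\in A$, $d\in\Omega$ and $l,l'\in L_d$ we have
\begin{align}
\omega\bigl(a\,\nabla_l\nabla_{l'}\Delta(x)\,d\bigr)&=0,\label{E:affine}\\
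\omega\bigl(a\,(\nabla_{bl}\Delta(x)-b\,\nabla_l\Delta(x))\,d\bigr)&=0.
\label{E:module}
\end{align}

\emph{Step 2.} We claim that
\begin{equation}\label{E:six}
\nabla_{z_1}\cdots\nabla_{z_6}\Delta(x)\in J\qquad(x,z_1,\dots,z_6\in A).
\end{equation}
The condition $L_d+L_{d'}=A$ is open in $(d,d')\in\Omega\times\Omega$, and
by \eqref{E:comax} it holds for $(1,v^{-1})$. So there are an open
neighbourhood $U\subset\Omega$ of $1$ and an $\varepsilon>0$ such that, for
each $d\in U$, the elements $d'=v^{-1}$ and $d''=v^{-1}+\varepsilon d$ are
invertible and
\[
L_d+L_{d'}=A=L_d+L_{d''}.
\]
Decompose $z_1,z_2,z_3$ according to the first of these sums and
$z_4,z_5,z_6$ according to the second. Expanding by \eqref{E:nabla}, we
write the left-hand side of \eqref{E:six} as a sum of iterated differences
of $\Delta$. Each term $c$ of this sum involves, for every $i$, at least
one of the two summands of $z_i$ as an increment.

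If two increments of $c$ lie in $L_d$, then $\omega(acd)=0$ for all $a$ by
\eqref{E:affine}. If not, then two increments lie in $L_{d'}$ and two lie
in $L_{d''}$. In that case $\omega(acd')=\omega(acd'')=0$, and again
$\omega(acd)=0$, because $\varepsilon d=d''-d'$. Thus
$\omega(a\,\nabla_{z_1}\cdots\nabla_{z_6}\Delta(x)\,d)=0$ for all $a\in A$
and $d\in U$. Since $U$ spans $A$, this proves \eqref{E:six}.

\emph{Step 3.} Next we prove the Leibniz rule modulo $J$ under the extra
assumption that $\Delta$ is additive modulo $J$. Fix $a,b\in A$ and put
\[
T(z)=\Delta(bz)-b\Delta(z),\qquad F(d,z)=\omega(aT(z)d)\qquad(d,z\in A).
\]
The function $F$ is additive in each variable. By \eqref{E:module} with
$x=0$, it vanishes whenever $d\in\Omega$ and $zd\in As$. The right-handed
version of Lemma \ref{L:pex}, applied to the right module $A$, gives
$F(d,z)=F(1,zd)=F(zd,1)$. This means that
\[
\omega(aT(z)d)=\omega(aT(1)zd).
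\]
As $\Delta(1)=\Delta(0)=0$, we have $T(1)=\Delta(b)$. Since $a$ and $d$ are
arbitrary, it follows that $\Delta(bz)-b\Delta(z)-\Delta(b)z\in J$.

\emph{Step 4.} It remains to show that $\Delta$ is additive modulo $J$.
Suppose it is not. By \eqref{E:six} there is a largest $k$ for which some
$k$-fold difference of $\Delta$ takes a value outside $J$, and $k\geq2$.
Modulo $J$, the $k$-fold differences are then constant maps, and the
symmetric function
\[
Q(z_1,\dots,z_k)=\nabla_{z_1}\cdots\nabla_{z_k}\Delta(0)
\]
is nonzero and, by \eqref{E:nabla}, additive in each variable. As a
function of any one variable, $Q$ belongs to $\mathcal D$ and vanishes at
$0$. Hence Step 3 applies to it, and $Q$ satisfies the Leibniz rule modulo
$J$ in each variable.

Fix $z_3,\dots,z_k$ and write $q(x,y)=Q(x,y,z_3,\dots,z_k)$. Expanding
$q(xx',yy')$ in the two possible orders, we obtain the familiar identity
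for biderivations (cf.\ \cite{BMM})
\[
q(x,y)[x',y']\equiv[x,y]\,q(x',y')\pmod J.
\]
Taking $y=x$, we get $q(x,x)C\subset J$, where $C$ is the right ideal
generated by all commutators. The ideal $C$ is two-sided, since
$z[x',y']=[zx',y']-[z,y']x'$. In the commutative algebra $A/C$ the image of
the invertible element $s+usv$ is a multiple of the image of $s$. Therefore
$A=C+As$. Both $q(x,x)C$ and $As$ remain in the kernel of $\omega$ after
multiplication from the left, so $\omega(a\,q(x,x)\,b)=0$ for all
$a,b\in A$. Thus $q(x,x)\in J$. By symmetry and additivity, all values of
$q$ lie in $J$. Then so do all values of $Q$, which is a contradiction.
\end{proof}

Besides the lemmas we shall use some standard facts about a unital Banach
algebra $A$ (see \cite{BoDu}). The radical of $A$ is the intersection of
the kernels of its algebraically irreducible representations. In such a
representation, any finitely many linearly independent vectors can be sent
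to arbitrarily prescribed vectors by an element of $A$ (the Jacobson
density theorem). The unit of a nonzero Banach algebra is not a commutator
\cite{Wie}. Finally, if $A$ is semisimple, then every derivation $D$ of $A$
is bounded \cite{JoSi}, and $\chi\circ D=0$ for every character $\chi$. The
last statement follows by the argument of \cite{SiWe}: each
$\chi\circ e^{\lambda D}$ is a character, so the entire function
$\lambda\mapsto\chi(e^{\lambda D}x)$ is bounded and hence constant.

\begin{proof}[Proof of Theorem]
We may assume that $A$ is unital in case (i) as well. If it is not, we
adjoin a unit and extend $\Delta$ and all derivations by the formulas
$\Delta(x+\lambda1)=\Delta(x)$ and $D(x+\lambda1)=D(x)$. This preserves
both semisimplicity and (i).

In either case $\Delta(0)=0$ and $\Delta\in\mathcal D$. This is clear for
(ii). For (i) it holds because every derivation satisfies $D(1)=0$ and
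$D(rl)\in rA+Al$. Let $I$ be the two-sided ideal generated by all elements
\begin{equation}\label{E:defect}
\Delta(x+y)-\Delta(x)-\Delta(y),\qquad
\Delta(xy)-\Delta(x)y-x\Delta(y).
\end{equation}
We show that $I$ is annihilated by every irreducible representation of $A$.

First let $\chi$ be a character. In case (i) we have $\chi\circ\Delta=0$,
since $\chi$ is continuous and annihilates the range of every derivation.
In case (ii) we have
\[
\chi\bigl(\Delta((x-\chi(x)1)(y-\chi(y)1))\bigr)=0,
\]
and by linearity this says that $\chi$ annihilates the second element in
\eqref{E:defect}; the first one is zero. Thus $\chi(I)=\{0\}$ in both
cases.

Now let $A$ act irreducibly on a space of dimension at least two, and
suppose that $c\xi\neq0$ for some $c\in I$ and some vector $\xi$. Choose
linearly independent vectors $\xi_1,\xi_2$. By the density theorem there
are $a,b,q\in A$ with
\[
b\xi_1=0,\qquad b\xi_2=\xi,\qquad ac\xi=\xi_1,\qquad q\xi_1=\xi_2.
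\]
Then $p=acb$ belongs to $I$ and $[p,q]\xi_1=\xi_1$. So the spectral radius
of $[p,q]$ is positive. After multiplying $p$ by a scalar, we may assume
that this spectral radius equals $1$ and that $1$ is in the spectrum of
$[p,q]$. Consequently,
\[
s_0=1-[p,q]\in\partial\Omega.
\]
The element $s_0$ is full. Otherwise it would lie in a maximal two-sided
ideal, which is closed, and the unit of the quotient Banach algebra would
be a commutator.

Lemma \ref{L:half} now provides an element $s$ with $\|s-s_0\|<1$ which has
properties (a) and (b). By (b) there is a nonzero bounded linear functional
$\omega$ vanishing on $sA+As$. Lemma \ref{L:main} shows that $\omega$
vanishes on $I$ too. On the other hand, $s+[p,q]=1+(s-s_0)$ is invertible,
so
\[
A=A(s+[p,q])\subset As+I.
\]
Hence $\omega=0$, which is a contradiction.

We have proved that $I$ is contained in the radical of $A$, and therefore
$I=\{0\}$. So $\Delta$ is additive and satisfies the Leibniz rule. In both
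cases $\Delta(\lambda1)=0$ for every scalar $\lambda$, and the Leibniz rule
gives $\Delta(\lambda x)=\lambda\Delta(x)$. Thus $\Delta$ is a derivation.
\end{proof}

We turn to the group algebras of the Proposition. By Peter--Weyl theory
(see \cite[Sections 27, 28]{HeRo}), each of them has countably many minimal
two-sided ideals $I_n$, one for every class of irreducible representations
of $G$. The ideal $I_n$ is a full matrix algebra, its unit $e_n$ is central
in $A$, and every $f\in A$ is determined by its components $fe_n\in I_n$.
Every automorphism of $A$ permutes these ideals. Below, $\sigma(f)$ is the
spectrum of $f$ in the algebra obtained by adjoining a unit to $A$.

\begin{proof}[Proof of Proposition]
Let $\psi$ be a local automorphism, that is, a linear map which agrees with
some automorphism at each point. Then $\psi$ is injective and preserves
spectra and idempotents. The subspace $\psi(I_n)$ is contained in the union
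of the minimal ideals, and hence in a single one, say $I_{n'}$. Looking at
$e_n$, we see that $\psi(e_n)=e_{n'}$ and $\dim I_{n'}=\dim I_n$. So $\psi$
maps $I_n$ bijectively onto $I_{n'}$. This map of matrix algebras preserves
eigenvalues, and since it preserves idempotents, it is a Jordan isomorphism
(see \cite{BrSe}).

We claim that
\begin{equation}\label{E:comp}
\psi(f)e_{n'}=\psi(fe_n)\qquad(f\in A).
\end{equation}
It is enough to show that $fe_n=0$ implies $b=\psi(f)e_{n'}=0$. For
$x\in I_n$ we have $\sigma(\psi(f+x))=\sigma(f)\cup\sigma(\psi(x))$. Hence,
for every $y\in I_{n'}$, the eigenvalues of the matrix $b+y$ lie in
$\sigma(f)\cup\sigma(y)$. If $y$ is nilpotent, it follows that
$\tr(b+ty)^2$ is bounded in $t$, so $\tr(by)=0$. As the nilpotent matrices
span those of trace zero, $b$ is a scalar matrix. Taking $y=te_{n'}$ with
$t$ large, we get $b=0$.

Now let $x_n\in I_n$ be given arbitrarily, one for each $n$. We show that
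there is an automorphism $\alpha$ of $A$ with
\begin{equation}\label{E:simul}
\alpha(I_n)=I_{n'},\qquad\alpha(x_n)=\psi(x_n)\qquad\text{for all }n.
\end{equation}
Choose scalars $\varepsilon_n>0$ and $\lambda_n$ inductively so that the
matrices $f_n=\varepsilon_nx_n+\lambda_ne_n$ have pairwise disjoint sets of
eigenvalues and $\|f_n\|\leq2^{-n}$. Put $f=\sum_nf_n$ and take an
automorphism $\alpha$ with $\alpha(f)=\psi(f)$. If $\alpha(I_m)=I_{n'}$,
then $\alpha(f_m)=\psi(f_n)$ by \eqref{E:comp}, and comparison of
eigenvalues gives $m=n$. Since also $\alpha(e_n)=e_{n'}=\psi(e_n)$, we
obtain \eqref{E:simul}.

In particular, $n\mapsto n'$ is a permutation, and so \eqref{E:comp} shows
that $\psi(f^2)=\psi(f)^2$ for all $f\in A$. To see that $\psi$ is
surjective, let $h\in A$. Define $x_n\in I_n$ by $\psi(x_n)=he_{n'}$ and
take $\alpha$ as in \eqref{E:simul}. The components of $\alpha^{-1}(h)$ are
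the $x_n$, and hence $\psi(\alpha^{-1}(h))=h$ by \eqref{E:comp}. Thus
$\psi$ is a Jordan automorphism.

If $G$ is commutative, then so is $A$, and $\psi$ is an automorphism. If
$G$ is not commutative, then $\dim I_n>1$ for some $n$. The map which is
the transposition on $I_n$ and the identity on the complementary ideal is
then a local automorphism which is not multiplicative.
\end{proof}

\begin{remark}
Some examples show that the hypotheses of the Theorem cannot be relaxed
much.

Semisimplicity is needed. On $\mathbb C[t]/(t^3)$ consider the linear map
\[
\Delta(\alpha+\beta t+\gamma t^2)=\gamma t^2.
\]
At a point with $\beta\neq0$ it agrees with the derivation
$(\gamma/\beta)t^2\,d/dt$, and at a point with $\beta=0$ it agrees with
$\frac12t\,d/dt$. It is not a derivation, as $\Delta(t)=0\neq\Delta(t^2)$.
Nevertheless, our proof says something about every Banach algebra. If (ii)
holds, or if (i) holds with only bounded derivations admitted, then all the
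elements \eqref{E:defect} lie in the radical.

The Banach algebra structure is needed as well. On the field of rational
functions $\mathbb C(t)$, every linear map which annihilates the constants
is a local derivation (cf.\ \cite{Kad}).

Nor can the target be replaced by an arbitrary Banach bimodule, in contrast
with the case of $C^*$-algebras. This was observed by Johnson \cite{Joh},
and here is a simple instance. Let $A$ be the disc algebra and let
$X=A/z^2A$. For each $m\in X$, the map $f\mapsto(f'(0)+f''(0)z)m$ is a
bounded derivation from $A$ into $X$. The map $f\mapsto f''(0)z+z^2A$
agrees at each point with one of these, but it is not a derivation.

Finally, we have not solved Larson's problem on local automorphisms in the
generality of the Theorem. Local automorphisms preserve invertibility, so
for surjective ones the question is a special case of Kaplansky's problem
on invertibility preserving maps; see \cite{GoKu} for $C^*$-algebras.
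Surjectivity itself can fail for nonseparable algebras, as an example in
\cite{MoZa} shows. We do not know whether every local automorphism of a
separable semisimple Banach algebra is a Jordan automorphism.
\end{remark}

\end{document}
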